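\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{observation}[definition]{Observation}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ex}{\mathrm{ex}}

\title{Infinitely Many Extremal Constructions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Li, Liu, Mubayi, and Zhang found finite families of triple systems with
infinite stability number, and proved for them an exact Tur\'an theorem and an
Andr\'asfai--Erd\H{o}s--S\'os type theorem. We give a short, self-contained
proof of all parts of their main theorem, for the same forbidden families.

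The main step is to symmetrize while a small weight $\theta$ is held fixed on
a prescribed set of vertices. This costs only $O(\theta^2)$, whereas a missing
edge at a prescribed vertex would cost $\Omega(\theta)$. The comparison
replaces both the vertex-extendability method and the case analysis of the
original proof.
\end{abstract}

\section{Introduction}\label{SEC:intro}

\subsection{Tur\'an number and stability}

We regard a $3$-graph $\cH$ as a set of triples on a finite vertex set
$V(\cH)$, and write $\delta(\cH)$ for its minimum degree. It is
\emph{$\cF$-free} if none of its subgraphs belongs to the family $\cF$. The
largest size of an $\cF$-free $3$-graph with $n$ vertices is denoted by
$\ex(n,\cF)$. A \emph{homomorphism} from $\cH$ to $\cG$ is a map
$V(\cH)\to V(\cG)$ taking edges to edges, and $\cH$ is
\emph{$\cG$-colorable} if there is one.

The following notion, due to Mubayi~\cite{MU07}, counts the essentially
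different near-extremal constructions of a Tur\'an problem. The \emph{edit
distance} of two $3$-graphs of equal order is the least number of triples
that must be added to or deleted from one to make it isomorphic to the other.

\begin{definition}\label{DFN:stable}
A family $\cF$ is \emph{$k$-stable} if one can choose, for each $n$,
$n$-vertex $3$-graphs $\mathcal{S}_1(n),\dots,\mathcal{S}_k(n)$ with this
property: given $\beta>0$ there is $\epsilon>0$ such that, for large $n$, each
$n$-vertex $\cF$-free $3$-graph with more than $(1-\epsilon)\ex(n,\cF)$ edges
is within edit distance $\beta n^3$ of some $\mathcal{S}_i(n)$. The
\emph{stability number} $\xi(\cF)$ is the least such $k$, or $\infty$ if none
exists.
\end{definition}

In nondegenerate problems for graphs one construction always
suffices~\cite{SI68}. For $3$-graphs, Liu and Mubayi~\cite{LM22} found a
finite family with $\xi=2$, and Liu, Mubayi, and Reiher~\cite{LMR1} realized
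every finite value. The value $\infty$ was first reached by Hou, Li, Liu,
Mubayi, and Zhang, whose main theorem we reprove here. Throughout, put
\[
\lambda=\lambda_t=\frac{1}{t^3}\binom{t}{3}=\frac{(t-2)(t-1)}{6t^2}.
\]

\begin{theorem}[{\cite[Theorem~1.3]{HLLMZ}}]\label{THM:main}
Let $t\ge3$. The finite family $\cF_t$ and the $3$-graph $\Gamma_t$ of
Definition~\ref{DFN:Gamma} below have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\ex(n,\cF_t)\le\lambda n^3$ for every $n$, with equality if $t\mid n$.
\item If $t\mid n$, then at least $n/(2t)$ pairwise nonisomorphic $n$-vertex
$\cF_t$-free $3$-graphs have $\ex(n,\cF_t)$ edges.
\item $\xi(\cF_t)=\infty$.
\item If $t\ge4$, then $\Gamma_t$ has $t+2$ vertices, and there is
$\epsilon=\epsilon(t)>0$ such that every $n$-vertex $\cF_t$-free $3$-graph
$\cH$ with $\delta(\cH)\ge(3\lambda-\epsilon)n^2$ is $\Gamma_t$-colorable.
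\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The hard part is (d), which is stated in~\cite{HLLMZ} for large $n$.
The proof there invokes the vertex-extendability theorem of Liu, Mubayi, and
Reiher~\cite{LMR2}. Its hypothesis is verified using an embedding lemma
from~\cite{LMR1}, a quantitative description of near-optimal part sizes, a
study of the homomorphisms into $\Gamma_t$, and a long case analysis. The
later criterion of Hou, Liu, and Zhao~\cite{HLZ} also requires
vertex-extendability. The proof below uses none of these tools and does not
distinguish cases according to part sizes. The only results it quotes are the
AM--GM and Maclaurin inequalities.

\item Other examples with $\xi=\infty$ are now known. Liu and
Pikhurko~\cite{LP} obtained finite families by mixing recursive patterns. Li
and Liu~\cite{LL26} gave a short proof that a certain single $3$-graph has
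Tur\'an density $2/9$ and $\xi=\infty$. Neither result contains
Theorem~\ref{THM:main}. For (b) and (c) we use the sum of squared codegrees,
the invariant that Li and Liu applied to the constructions with $t=3$. Our
main contribution is the proof of (d).
\end{itemize}

\subsection{Crossed blowups}

The $3$-graphs $\Gamma_t$ are the crossed blowups of~\cite{HLLMZ}, written in
binary coordinates as in~\cite{LL26}. The family $\cF_t$ is exactly that
of~\cite{HLLMZ}; families of this form were studied by
Pikhurko~\cite{PI14}.

\begin{definition}\label{DFN:Gamma}
Let $Q=\{00,01,10,11\}$, and let $U$ be the disjoint union of sets $U_1$ and
$U_2$ with $|U_1|=\max\{t-3,1\}$ and $|U_2|=1$. The $3$-graph $\Gamma_t$ on
$U\cup Q$ consists of
\begin{enumerate}[label=(\alph*)]
\item for $\ell=1,2$, all triples $\{u,i,j\}$ such that $u\in U_\ell$ and
$i,j\in Q$ differ in coordinate $\ell$;
\item if $t\ge4$, also all triples with at least two vertices in $U$.
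\end{enumerate}
The family $\cF_t$ consists of the $3$-graphs on at most $M=4(t+2)^2$ vertices
that are not $\Gamma_t$-colorable.
\end{definition}

From now on $t$ is fixed, $\Gamma=\Gamma_t$, and $m=|V(\Gamma)|$. Thus $m=6$
if $t=3$, and $m=t+2$ otherwise. We also set $A=U\cup\{00,11\}$ and
$B=U\cup\{01,10\}$.

\subsection{Weightings with prescribed vertices}

A \emph{weighting} $x$ of $\cH$ assigns a number $x_v\ge0$ to each vertex $v$.
Write $x(X)=\sum_{v\in X}x_v$, and call $x$ a \emph{distribution} if
$x(V(\cH))=1$. The \emph{support} of $x$ is $\{v\colon x_v>0\}$. The
\emph{weight} of a pair or triple is the product of the weights of its
vertices, and
\[
p_{\cH}(x)=\sum_{E\in\cH}\prod_{v\in E}x_v .
\]
The next statement drives the proof of (d). It says that any prescribed
vertices take part in a nearly optimal distribution with small support.

\begin{proposition}\label{PROP:prescribed}
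Let $0<\theta<1/3$, and let $\cH$ be an $n$-vertex $\cF_t$-free $3$-graph with
$\delta(\cH)\ge(3\lambda-\theta^2)n^2$. For every nonempty $S\subseteq V(\cH)$
there is a distribution $w$, with support of size at most $|S|+m$, such that
\[
p_{\cH}(w)>\lambda-\theta^2
\qquad\text{and}\qquad
w_v\ge\theta/|S|\quad\text{for all }v\in S.
\]
\end{proposition}

From $w$ we extract a copy of the complete $3$-graph $K_t^3$ that dictates
which vertices of $S$ must share a color. These local decisions are
consistent, and they define the color classes of $\cH$.

Section~\ref{SEC:prelim} collects three facts about weightings. Parts (a),
(b), and (c) are proved in Section~\ref{SEC:abc}, and
Proposition~\ref{PROP:prescribed} and part (d) in Section~\ref{SEC:stability}.
Section~\ref{SEC:remarks} extends the argument to other $3$-graphs.

\section{Preliminaries}\label{SEC:prelim}

By a \emph{coloring} of a set $X\subseteq V(\cH)$ we mean a homomorphism
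$\phi$ from the induced subgraph $\cH[X]$ to $\Gamma$. So $\cH$ is
$\cF_t$-free exactly when every set of at most $M$ vertices has a coloring. A
triple $T\subseteq X$ is \emph{missing} under $\phi$ if $\phi(T)\in\Gamma$ but
$T\notin\cH$.

\begin{observation}\label{OBS:missing}
Let $x$ be a distribution on $\cH$, let $\phi$ be a coloring of its support,
and define a distribution $z$ on $\Gamma$ by $z_i=x(\phi^{-1}(i))$. Then
$p_\Gamma(z)-p_{\cH}(x)$ is the total weight of the missing triples. In
particular, $p_{\cH}(x)\le p_\Gamma(z)$.
\end{observation}

\begin{proof}
Expanding the products shows that $p_\Gamma(z)$ is the total weight of the
triples $T$ in the support with $\phi(T)\in\Gamma$. These are the edges of
$\cH$ in the support together with the missing triples.
\end{proof}

The next lemma is the classical symmetrization of Zykov~\cite{Zy},
Motzkin and Straus~\cite{MS65}, and Frankl and R\"odl~\cite{FR84}, except that
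a part $f$ of the weighting is not allowed to move.

\begin{lemma}\label{LEMMA:symmetrize}
Let $f$ and $x$ be weightings of an $\cF_t$-free $3$-graph $\cH$. There is a
weighting $y$, with the same sum as $x$ and with support of size at most $m$,
such that $p_{\cH}(f+y)\ge p_{\cH}(f+x)$.
\end{lemma}

\begin{proof}
Among the weightings $y$ with the same sum as $x$ and
$p_{\cH}(f+y)\ge p_{\cH}(f+x)$, take one with smallest support. Suppose that
two vertices $u,v$ of the support lie in no common edge of $\cH$. Then
$p_{\cH}(f+y)$ is an affine function of $(y_u,y_v)$. So we can put all of
$y_u+y_v$ on one of $u,v$ without decreasing it, contrary to minimality.

Hence every pair in the support lies in an edge. If the support had $m+1$
vertices or more, take $m+1$ of them and one edge through each of their pairs.
This gives a set of at most $m+1+\binom{m+1}{2}\le M$ vertices, and a coloring
of it would use $m+1$ different colors, which is impossible.
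\end{proof}

Let $\sigma_k$ denote the $k$-th elementary symmetric polynomial. Maclaurin's
inequality (see~\cite{HLP}) states that
$\sigma_3(y_1,\dots,y_t)\le\binom t3/t^3$ for nonnegative $y_i$ with sum $1$,
with equality only if every $y_i$ equals $1/t$. The following computation is
the one in~\cite{HLLMZ}, but we need only a qualitative conclusion from it.

\begin{lemma}\label{LEMMA:Lagrangian}
Every distribution $z$ on $\Gamma$ satisfies $p_\Gamma(z)\le\lambda$. If
$t\ge4$, there is $\eta=\eta(t)>0$ such that whenever
$p_\Gamma(z)>\lambda-\eta$, some $D\in\{A,B\}$ has $z_i>1/(3t)$ for all
$i\in D$.
\end{lemma}

\begin{proof}
Put $q=z(Q)$. The edges in Definition~\ref{DFN:Gamma}~(a) have total weight
\begin{equation}\label{equ:h}
h=z(U_1)(z_{00}+z_{01})(z_{10}+z_{11})+z(U_2)(z_{00}+z_{10})(z_{01}+z_{11})
\le z(U)\Bigl(\frac q2\Bigr)^2 .
\end{equation}
If $t=3$, then $p_\Gamma(z)=h\le1/27=\lambda$ by AM--GM. If $t\ge4$, write
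$z_U=(z_u)_{u\in U}$. Then
\begin{equation}\label{equ:p}
p_\Gamma(z)=\sigma_3(z_U)+\sigma_2(z_U)\,q+h
\le\sigma_3\Bigl(z_U,\frac q2,\frac q2\Bigr)\le\lambda .
\end{equation}

Suppose that $t\ge4$ and $p_\Gamma(z)=\lambda$. Then $z_u=q/2=1/t$ for all
$u\in U$, and equality in~\eqref{equ:h} forces each of the four sums in
parentheses to be $1/t$. Therefore $z_{00}=z_{11}$, $z_{01}=z_{10}$, and
$z_{00}+z_{01}=1/t$, so all weights on $A$ or all weights on $B$ are at least
$1/(2t)$. Consequently $p_\Gamma<\lambda$ on the compact set of distributions
for which both $A$ and $B$ contain a vertex of weight at most $1/(3t)$. Let
$\lambda-\eta$ be the maximum of $p_\Gamma$ on this set.
\end{proof}

\section{Proof of Theorem~\ref{THM:main} (a), (b), and (c)}\label{SEC:abc}

A \emph{blowup} of $\Gamma$ has disjoint, possibly empty, parts $V_i$ for
$i\in V(\Gamma)$. Its edges are the triples with one vertex in each of
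$V_i,V_j,V_k$ for some $\{i,j,k\}\in\Gamma$. It is $\Gamma$-colorable, and
hence $\cF_t$-free.

\begin{proof}[Proof of (a)]
Let $\cH$ be $\cF_t$-free with $n$ vertices. Apply
Lemma~\ref{LEMMA:symmetrize} with $f=0$ and $x$ the uniform distribution. The
support of the resulting $y$ has a coloring, so Observation~\ref{OBS:missing}
and Lemma~\ref{LEMMA:Lagrangian} give
$|\cH|/n^3\le p_{\cH}(y)\le\lambda$.

Now let $n=ts$. For an integer $a$ with $0\le a\le s/2$, let $\cG_a$ be the
blowup with
\[
|V_{00}|=|V_{11}|=a,\qquad |V_{01}|=|V_{10}|=s-a,
\]
in which the parts indexed by $U$ all have size $s$ if $t\ge4$, and have sizes
$\lfloor s/2\rfloor$ and $\lceil s/2\rceil$ if $t=3$. It has $n$ vertices.
When the part sizes are substituted into the formulas in~\eqref{equ:h}
and~\eqref{equ:p}, the four sums in parentheses all equal $s$, and we obtain
$|\cG_a|=\binom t3s^3=\lambda n^3$.
\end{proof}

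\begin{proof}[Proof of (b) and (c)]
Part (b) is trivial for $s=1$, so let $s\ge2$. As in~\cite{LL26}, consider the
isomorphism invariant
\[
\Phi(\cH)=\sum_{\{u,v\}\subseteq V(\cH)}d_{\cH}(u,v)^2,
\]
where the codegree $d_{\cH}(u,v)$ counts the edges containing the pair
$\{u,v\}$. Let $n_\ell\ge s/3$ be the total size of the parts of $\cG_a$
indexed by $U_\ell$.

Pairs that meet a part indexed by $U$ contribute to $\Phi(\cG_a)$ an amount
independent of $a$, because each coordinate splits $\bigcup_{i\in Q}V_i$ into
two sets of size $s$. Consider the pairs inside $\bigcup_{i\in Q}V_i$. For
$\ell=1,2$, there are $2a(s-a)$ pairs whose indices differ only in coordinate
$\ell$, and they have codegree $n_\ell$. There are $s^2-2a(s-a)$ pairs whose
indices differ in both coordinates, and they have codegree $n_1+n_2$. The rest
have codegree $0$. Hence $\Phi(\cG_a)=C-4n_1n_2\,a(s-a)$ with $C$ independent
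of $a$. For $0\le a<b\le s/2$ this gives
\begin{equation}\label{equ:Phi}
\Phi(\cG_a)-\Phi(\cG_b)=4n_1n_2(b-a)(s-a-b)\ge\tfrac49s^2(b-a)^2>0 .
\end{equation}
So the $\lfloor s/2\rfloor+1>n/(2t)$ extremal $3$-graphs $\cG_a$ are pairwise
nonisomorphic, proving (b).

For (c), fix $k$, let $s$ be a multiple of $2k$, and take the $k+1$ values
$a=js/(2k)$ with $0\le j\le k$. Adding or deleting a triple changes $\Phi$ by
at most $6n$. By~\eqref{equ:Phi}, the corresponding $\cG_a$ are therefore at
pairwise edit distance at least
\[
\frac{s^4}{9k^2}\cdot\frac1{6n}=\frac{n^3}{54k^2t^4}.
\]
If $\beta<1/(108k^2t^4)$, no $3$-graph is within distance $\beta n^3$ of two
of them. Since $s$ can be arbitrarily large, $\cF_t$ is not $k$-stable.
\end{proof}

\section{Stability}\label{SEC:stability}

\subsection{Preparations}

\begin{proof}[Proof of Proposition~\ref{PROP:prescribed}]
Let $f$ equal $\theta/|S|$ on $S$ and $0$ elsewhere, and let $x$ equal
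$(1-\theta)/n$ on every vertex. Expand $p_{\cH}(f+x)$ and keep only the terms
of degree at most one in $f$. Since $|\cH|\ge n\delta(\cH)/3$, we get
\begin{align*}
p_{\cH}(f+x)
&\ge(1-\theta)^3\frac{|\cH|}{n^3}+\theta(1-\theta)^2\frac{\delta(\cH)}{n^2}\\
&\ge\Bigl(\lambda-\frac{\theta^2}{3}\Bigr)
\bigl((1-\theta)^3+3\theta(1-\theta)^2\bigr)
=\Bigl(\lambda-\frac{\theta^2}{3}\Bigr)(1-3\theta^2+2\theta^3).
\end{align*}
The terms linear in $\theta$ have cancelled. As $\theta^2/3<\lambda<1/6$, the
last expression is at least
$\lambda-\theta^2/3-3\lambda\theta^2>\lambda-\theta^2$. Take $w=f+y$, with $y$
given by Lemma~\ref{LEMMA:symmetrize}.
\end{proof}

For the rest of this section let $t\ge4$. For a vertex $v$ and a vertex set
$K$, which may contain $v$, let $L_{\cH}(v)[K]$ be the set of pairs in $K$
that form an edge of $\cH$ with $v$. We call it the \emph{link} of $v$ on $K$.

\begin{observation}\label{OBS:links}
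The $t$-sets that span $K_t^3$ in $\Gamma$ are exactly $A$ and $B$. For
$D\in\{A,B\}$, the $t+2$ links $L_\Gamma(i)[D]$ with $i\in V(\Gamma)$ are
pairwise distinct, and each has size $\binom{t-1}{2}$.
\end{observation}

\begin{proof}
No edge lies inside $Q$, so a complete $t$-set consists of $U$ and two
vertices of $Q$. Such a set is complete exactly when these two vertices differ
in both coordinates.

Flipping the second coordinate is an automorphism exchanging $A$ and $B$, so
let $D=A$. The link of $i\in A$ consists of all pairs in $A\setminus\{i\}$.
The link of $01$ consists of all pairs in $U$, the pairs $\{u,11\}$ with
$u\in U_1$, and the pairs $\{u,00\}$ with $u\in U_2$. The link of $10$ is the
same with $00$ and $11$ exchanged. The last two links are different, have size
$\binom{t-2}{2}+t-2=\binom{t-1}{2}$, and, unlike the first $t$, cover every
vertex of $A$.
\end{proof}

\begin{definition}
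A \emph{frame} for a set $S\subseteq V(\cH)$ is a $t$-set $K$ that spans
$K_t^3$ in $\cH$ and satisfies $|L_{\cH}(v)[K]|\ge\binom{t-1}{2}$ for all
$v\in S$.
\end{definition}

\begin{lemma}\label{LEMMA:frame}
Let $K$ be a frame for $\{u,v\}$, and let $\phi$ be a coloring of a set
containing $K\cup\{u,v\}$. Then $\phi(u)=\phi(v)$ if and only if
$L_{\cH}(u)[K]=L_{\cH}(v)[K]$.
\end{lemma}

\begin{proof}
By Observation~\ref{OBS:links}, $\phi$ maps $K$ bijectively onto some
$D\in\{A,B\}$. It maps $L_{\cH}(v)[K]$ injectively into
$L_\Gamma(\phi(v))[D]$, and comparing sizes shows that this map is onto. The
same holds for $u$. The lemma follows because different colors have different
links on $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main} (d)}

With $\eta$ as in Lemma~\ref{LEMMA:Lagrangian}, put
\[
c=\frac1{3tM},\qquad\theta=\min\{c^3,\sqrt\eta\},\qquad\epsilon=\theta^2 .
\]
Let $\cH$ be an $n$-vertex $\cF_t$-free $3$-graph with
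$\delta(\cH)\ge(3\lambda-\epsilon)n^2$. Call a set $S\subseteq V(\cH)$
\emph{small} if $1\le|S|\le M-m$.

\begin{claim}\label{CLAIM:frames}
Every small set $S$ has a frame.
\end{claim}

\begin{proof}
Take $w$ from Proposition~\ref{PROP:prescribed}. Its support contains $S$ and
has at most $M$ vertices, so it has a coloring $\phi$. With
$z_i=w(\phi^{-1}(i))$ we have
\[
\lambda-\theta^2<p_{\cH}(w)\le p_\Gamma(z)\le\lambda .
\]
By Observation~\ref{OBS:missing}, every missing triple has weight less than
$\theta^2$. By Lemma~\ref{LEMMA:Lagrangian}, some $D\in\{A,B\}$ has
$z_i>1/(3t)$ for all $i\in D$. For each $i\in D$ pick a heaviest vertex of
color $i$, and let $K$ be the set of these $t$ vertices.

Each vertex of $K$ has weight at least $1/(3tM)=c$, and each vertex of $S$ has
weight at least $\theta/M\ge\theta c$. So a triple formed by two vertices of
$K$ and a third vertex of $K\cup S$ has weight at least
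$\theta c^3\ge\theta^2$, and cannot be missing. It follows that $K$ spans
$K_t^3$, and that $|L_{\cH}(v)[K]|=|L_\Gamma(\phi(v))[D]|=\binom{t-1}{2}$ for
all $v\in S$.
\end{proof}

For $u,v\in V(\cH)$, write $u\sim v$ if $L_{\cH}(u)[K]=L_{\cH}(v)[K]$, where
$K$ is a frame for $\{u,v\}$. This does not depend on the choice of $K$.
Indeed, if $K'$ is another frame, then $K\cup K'\cup\{u,v\}$ has at most
$2t+2\le M$ vertices and so has a coloring $\phi$. By Lemma~\ref{LEMMA:frame},
the conditions for $K$ and for $K'$ are both equivalent to $\phi(u)=\phi(v)$.

\begin{claim}\label{CLAIM:classes}
Every small set $S$ has a coloring $\phi$ such that, for all $u,v\in S$, we
have $\phi(u)=\phi(v)$ if and only if $u\sim v$.
\end{claim}

\begin{proof}
Take a frame $K$ for $S$. Since $|K\cup S|\le M$, the set $K\cup S$ has a
coloring. Apply Lemma~\ref{LEMMA:frame}.
\end{proof}

Applied to sets of at most three vertices, Claim~\ref{CLAIM:classes} shows
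that $\sim$ is an equivalence relation and that every edge meets three
different classes. Call the set of these three classes the \emph{type} of the
edge. Applied to sets of $t+3$ vertices, the claim shows that there are at
most $t+2$ classes.

By Claim~\ref{CLAIM:frames}, some $t$-set $K$ spans $K_t^3$ in $\cH$. Its
edges have $\binom t3$ different types, so at most
$\binom{t+2}{3}-\binom t3=t^2$ other types occur in $\cH$. Let $S$ be the
union of $K$ and one edge of each of these other types. Then
$|S|\le t+3t^2\le M-m$, so $S$ has a coloring $\phi$ as in
Claim~\ref{CLAIM:classes}. Every class meets $S$, because $\cH$ has no
isolated vertex. Extend $\phi$ to $V(\cH)$ by making it constant on each
class. Every edge $E\in\cH$ has the same type as some edge $E'\subseteq S$,
and so $\phi(E)=\phi(E')\in\Gamma$. Thus $\cH$ is $\Gamma$-colorable, and
Theorem~\ref{THM:main} is proved.\qed

\section{Concluding remarks}\label{SEC:remarks}

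\noindent$\bullet$ If the value of $M$ does not matter, little about
$\Gamma_t$ is needed. Let $\Gamma$ be any $3$-graph with $m$ vertices and at
least one edge, and let $\lambda$ be the maximum of $p_\Gamma$ over all
distributions. Suppose that the vertices of $\Gamma$ have pairwise distinct
links on the support of each maximizing distribution. Then the colorability
statement in (d) holds for the family of non-$\Gamma$-colorable $3$-graphs on
at most $M=m^3$ vertices.

Indeed, Lemma~\ref{LEMMA:symmetrize} and Proposition~\ref{PROP:prescribed}
hold with the same proofs. By compactness there is $\gamma\in(0,1)$ such that,
whenever $p_\Gamma(z)>\lambda-\gamma$, the links of any two vertices of
$\Gamma$ differ in pairs of total $z$-weight more than $\gamma$. Put
$\theta=\gamma/(4M)$ and $\epsilon=\theta^2$. For $1\le|S|\le M-2m$, take $w$
from Proposition~\ref{PROP:prescribed} and let $X_S$ be its support. Under any
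coloring of $X_S$, the pairs that form a missing triple with a given $v\in S$
have total weight less than $\theta M=\gamma/4$. So $u,v\in S$ get the same
color exactly when their links in $\cH$ differ in total $w$-weight less than
$\gamma/2$. Thus all colorings of $X_S$ induce the same partition of $S$.
Coloring $X_S\cup X_{\{u,v\}}$ shows that whether $u$ and $v$ lie in the same
part does not depend on $S$. This gives Claim~\ref{CLAIM:classes} for these
sets $S$. The proof ends as before, with $S$ the union of one edge of each
type, since $3\binom m3\le M-2m$.

\medskip

\noindent$\bullet$ We have not tried to optimize $\epsilon$. For
$K_{\ell+1}$-free graphs the sharp minimum degree threshold was found by
Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES74}, and it would be interesting to
know its value for $\cF_t$.

\end{document}
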